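\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\uE}{\underline{E}}
\newcommand{\oE}{\overline{E}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Interval Spectrum for Multi-Frequency Operators]
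{A Short Proof of Interval Spectrum for Multi-Frequency Quasiperiodic
Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goldstein, Schlag, and Voda that a
multi-frequency quasiperiodic Schr\"odinger operator on $\Z$ with a large,
suitably non-degenerate analytic potential has an interval as its spectrum.
One inductive scheme, run along a holomorphic curve of phases, covers both the
bulk and the edges. The proof needs less of the potential and gives longer
intervals at the edges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The shape of the spectrum of a quasiperiodic Schr\"odinger operator depends on
the number of frequencies. With one frequency, Cantor spectrum is the rule: see
\cite{AviJit09} for the almost Mathieu operator and
\cite{GolSch11,HanSchYan26} for analytic potentials with positive Lyapunov
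exponent. For two frequencies and a typical large potential, Chulaevsky and
Sinai \cite{ChuSin89} predicted a spectrum without gaps. Goldstein, Schlag, and
Voda \cite{GolSchVod19} proved this for a class of analytic potentials and all
Diophantine frequency vectors. Intervals have since been found in the spectra
of multi-frequency CMV matrices \cite{ZhaPia25}, and genericity is the subject
of \cite{Pia26}, but we know of no second proof of the theorem. Our purpose is
to give a short one.

The mechanism is the following. At large coupling, a given energy is almost an
eigenvalue when the phase lies on the corresponding level set of the potential.
To obtain a true eigenvalue one corrects the level set on longer and longer
scales, each time discarding the phases whose orbit returns too close to it.
Something survives as long as no translate of the level set runs along the
level set itself. Schemes of this kind appear in \cite{Kru12} for the
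skew-shift and in \cite{KarSht13} for operators in the plane. The key idea of
\cite{GolSchVod19}, which we keep, is to make the inductive hypothesis for all
translations, and not only for those along the orbit.

In \cite{GolSchVod19} this idea is implemented with the machinery of
\cite{GolSch08,GolSchVod16}: large deviation theorems for transfer matrices and
determinants, finite scale localization, separation of eigenvalues, Cartan sets
in several variables, and semialgebraic sets. The edges of the spectrum require
a second multi-scale scheme and a special Cartan estimate on level sets near an
extremum. Three changes allow us to do without all of these.

First, we follow a single holomorphic curve in the level set. The bad
parameters then form a few small discs, which are avoided by counting. Second,
we compare the transfer matrix with its maximum over the torus and not with its
mean. The three lines theorem and the density of the orbit then give all the a
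priori information that is needed. Third, at the bottom of the spectrum all
Dirichlet determinants are non-negative, and convexity improves this to a
quantitative lower bound. With that bound, energies near the edge enter the
same induction as all the others, only at a later scale.

Several of our tools are variants of known ones. Removing discs in a complex
parameter along an isoenergetic curve is familiar from \cite{KarSht13}.
Combining subharmonicity with almost invariance under the shift goes back to
\cite{BouGol00}. Further attributions are given where the tools appear. Apart
from textbook facts, everything we use is proved below.

We now state the result. Let $V$ be real analytic on $\T^d=\R^d/\Z^d$, $d\ge2$,
and consider on $\ell^2(\Z)$ the operators
\begin{equation*}
 [H_\lambda(x)\psi](n)=-\psi(n+1)-\psi(n-1)+\lambda V(x+n\omega)\psi(n).
\end{equation*}
For real numbers and vectors, $\norm{\cdot}$ is the distance to the integer
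lattice. We assume that, for some $a>0$ and $b>d$,
\begin{equation}\label{eq:DC}
 \norm{k\cdot\omega}\ge a|k|_\infty^{-b},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
The spectrum $\cS_\lambda$ of $H_\lambda(x)$ is independent of $x$. The
following class was introduced in \cite{GolSchVod19}.

\begin{defi}\label{defi:G}
Write $x_{\hat\imath}\in\T^{d-1}$ for $x$ with the coordinate $x_i$ deleted.
Then $V\in\fG$ if, for some $\mathfrak c_0,\mathfrak c_1\in(0,1)$ and all
sufficiently large $K$:

\smallskip\noindent (i) all critical points of $V$ are non-degenerate;

\smallskip\noindent (ii) the minimum and the maximum of $V$ are each attained
only once;

\smallskip\noindent (iii) for $i\ne j$ and $\norm h\ge e^{-\mathfrak c_0K}$,
the set of $x_{\hat\imath}$ with
\[
 \min_{x_i}\big(|V(x+h)-V(x)|
 +|\partial_iV(x)\partial_jV(x+h)-\partial_jV(x)\partial_iV(x+h)|\big)<e^{-K}
\]
has measure at most $\exp(-K^{\mathfrak c_1})$;

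\smallskip\noindent (iv) for all $i$, all $\eta\in\R$, and all unit vectors
$v$, the same bound holds for the set of $x_{\hat\imath}$ with
$\min_{x_i}(|V(x)-\eta|+|\nabla V(x)\cdot v|)<e^{-K}$.
\end{defi}

We will only need a qualitative property of the level sets.

\begin{defi}\label{defi:rigid}
A value $E$ of $V$ is \emph{rigid} if the hypersurface
$\{V=E,\ \nabla V\ne0\}$ has a non-empty connected open subset $\Sigma$ such
that $\Sigma+h\not\subset\{V=E\}$ for every $h\in\T^d\setminus\{0\}$.
\end{defi}

\begin{mainthm}\label{thm:A}
There are $\lambda_0$ and $c>0$, depending only on $V,a,b,d$, with the
following properties for all $\lambda\ge\lambda_0$.

\smallskip\noindent (a) Suppose that $V$ attains its minimum at a single point
$\ux$, which is non-degenerate. Then $\uE=\min\cS_\lambda$ satisfies
\[
 |\lambda^{-1}\uE-V(\ux)|\le2\lambda^{-1},\qquad
 [\uE,\uE+c\lambda]\subset\cS_\lambda .
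\]
The corresponding statement holds for the maximum of $V$ and
$\oE=\max\cS_\lambda$.

\smallskip\noindent (b) Suppose that both extrema are as in (a) and that every
value strictly between them is rigid. Then $\cS_\lambda=[\uE,\oE]$. In
particular, this holds for every $V\in\fG$.
\end{mainthm}

\begin{remark}
(a) This contains \cite[Thm.~A]{GolSchVod19}, which has $\lambda^{-1/4}$ in
place of $2\lambda^{-1}$, has $\lambda\exp(-(\log\lambda)^{1/2})$ in place of
$c\lambda$, and assumes $V\in\fG$ in part (b). Condition (iv) and the rate in
(iii) turn out to be unnecessary.

\smallskip\noindent (b) The argument of \cite{GolSchVod19} also produces
non-perturbative criteria and an explicit $\lambda_0$. We do not pursue these;
our $\lambda_0$ comes partly from compactness.

\smallskip\noindent (c) The potential $\cos2\pi x_1+s\cos2\pi x_2$, given as an
example in the arXiv version of \cite{GolSchVod19}, changes sign under
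translation by $h=(\frac12,\frac12)$. Its value $0$ is therefore not rigid, and
(iii) fails for this $h$. Part (b) does not apply to it.
\end{remark}

Section~\ref{sec:tools} contains three elementary lemmas, and
Section~\ref{sec:large} two lower bounds at large coupling. The inductive
scheme is Theorem~\ref{thm:B} in Section~\ref{sec:induction}. We start it in
the bulk and at the edges in Section~\ref{sec:start}, and deduce
Theorem~\ref{thm:A} in Section~\ref{sec:proof}.

\section{Basic Tools}\label{sec:tools}

We may assume that $V$ is not constant. Fix $R\in(0,1)$ such that $V$ has a
bounded holomorphic extension to $\{z\in\IC^d:|\im z|<4R\}$. After moving a
constant factor from $V$ to $\lambda$, we have $|V|\le1/8$ there. Put
\[
 \eps=\lambda^{-1},\qquad S=\log\lambda,\qquad H(x)=\eps H_\lambda(x),\qquad
 \cS=\eps\cS_\lambda .
\]
From now on energies refer to $H$ and lie in $[-\frac14,\frac14]\supset\cS$.
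The constants $c,C>0$ depend only on $V,a,b,d$, and $\lambda$ is always assumed
large in terms of the same data. We write $|\cdot|$ for the Euclidean norm of a
vector and $\norm\cdot$ for the operator norm of a matrix. By \eqref{eq:DC},
$\norm{n\omega}\ge a|n|^{-b}$ for all integers $n\ne0$.

We normalize the transfer matrices as follows:
\[
 A(z)=\begin{bmatrix}V(z)-E&-\eps\\ \eps&0\end{bmatrix},\qquad
 A_{[j,k]}(z)=A(z+k\omega)\cdots A(z+j\omega).
\]
Let $A_n=A_n^+=A_{[1,n]}$. With $\sigma=\operatorname{diag}(1,-1)$ we have
$A^T=\sigma A\sigma$, so the matrix for the opposite direction is
\begin{equation}\label{eq:reflect}
 A_n^-(z):=A(z-n\omega)\cdots A(z-\omega)=\sigma A_{[-n,-1]}(z)^T\sigma .
\end{equation}
Every solution of the difference equation $H(x)\psi=E\psi$ satisfies
\begin{equation}\label{eq:solution}
 \eps^n\big(\psi(\pm(n+1)),\psi(\pm n)\big)^T
 =A_n^\pm(x)\big(\psi(\pm1),\psi(0)\big)^T .
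\end{equation}
The two directions are joined by the identity
\begin{equation}\label{eq:join}
 (1,-m_+)\,A(z)\,\sigma\,(1,-m_-)^T=V(z)-E-\eps(m_++m_-),\qquad m_\pm\in\IC.
\end{equation}
Since $\norm A\le1$ and $\det A=\eps^2$, for intervals $J\subset I$ we have
\begin{equation}\label{eq:sub}
 \eps^{2|I\setminus J|}\norm{A_J}\le\norm{A_I}\le\norm{A_J}\le1 .
\end{equation}
This remains true for complex $|E|\le1/2$. By Cauchy's estimates, the
derivatives of $A_I$ in $(z,E)$ of order at most three are therefore bounded by
$C$ for $|\im z|\le2R$, uniformly in $I$. We use this without comment.

\subsection{Cartan's Estimate in One Variable}
Let $\cD=\{t\in\IC:|t|<4\}$. The following lemma is classical.

\begin{lemma}\label{lem:Cartan}
Let $\varphi$ be holomorphic on $\cD$, with $|\varphi|\le M$ and
$\max_{[-1,1]}|\varphi|\ge Me^{-K}$, where $M>0$ and $K\ge1$. Then $\varphi$
has at most $CK$ zeros in $|t|\le3$. If $|t|\le2$ and the distance from $t$ to
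these zeros is at least $r\in(0,\frac12]$, then $|\varphi(t)|\ge Mr^{CK}$.
Moreover, $\int_{-1}^1\log(|\varphi|/M)\,dt\ge-CK$.
\end{lemma}

\begin{proof}
Write $\varphi=M\varphi_0\prod_\zeta\beta_\zeta$, where $\zeta$ runs over these
zeros and $\beta_\zeta(t)=4(t-\zeta)/(16-\bar\zeta t)$. The maximum principle
gives $|\varphi_0|\le1$. Since $|\beta_\zeta|\le16/19$ on $[-1,1]$, there are
at most $CK$ factors. The function $-\log|\varphi_0|$ is non-negative and
harmonic in $|t|<3$, and it is at most $K$ somewhere on $[-1,1]$. By Harnack's
inequality it is at most $CK$ for $|t|\le2$. There we also have
$|\beta_\zeta(t)|\ge|t-\zeta|/6$, and both estimates follow.
\end{proof}

\subsection{The Avalanche Principle}
We need only a crude form of the avalanche principle of \cite{GolSch01}; see
also \cite{You97}.

\begin{lemma}\label{lem:AP}
Let $0<\eta\le\frac12$, and let $B_1,\dots,B_k$ be complex $2\times2$ matrices
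with
\[
 \norm{B_j}\le1,\qquad|\det B_j|\le\eta^4,\qquad\norm{B_{j+1}B_j}\ge\eta .
\]
Let $v_0\ne0$ and $v_j=B_jv_{j-1}$. If $|v_j|\ge\frac\eta2|v_{j-1}|$ holds for
$j=1$, then it holds for all $j\le k$.
\end{lemma}

\begin{proof}
Assume the inequality for some $j<k$. Take a unit vector $y$ with
$|B_{j+1}B_jy|\ge\eta$. Then
$|\det(v_j,B_jy)|\le\eta^4|v_{j-1}|\le2\eta^3|v_j|$. So the orthogonal
decomposition $B_jy=\alpha v_j+y'$ has $|\alpha v_j|\le1$ and
$|y'|\le2\eta^3$. Applying $B_{j+1}$ gives
$|v_{j+1}|/|v_j|\ge\eta-2\eta^3\ge\eta/2$.
\end{proof}

\subsection{Maximal Growth of the Transfer Matrices}
Set
\[
 P_n=\max_{x\in\T^d}\norm{A_n(x)},\qquad \tau=\frac1{b+d+1},\qquad
 K_n=Sn^{1-\tau}.
\]
The sequence $P_n$ is non-increasing, and $\eps^n\le P_n\le1$. Let
$u=(1,i)^T/\sqrt2$. A real matrix $B$ satisfies
$4|u^*Bu|^2=\norm B_{\mathrm{HS}}^2+2\det B$. Hence the holomorphic function
$g_n=u^*A_nu$ obeys $|g_n|\le\norm{A_n}$ everywhere, and
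$|g_n|\ge\norm{A_n}/2$ on $\R^d$.

Part (c) below replaces the spectral form of the large deviation theorem in
\cite{GolSchVod16}. The principle that large deviations are caused by nearby
zeros comes from \cite{GolSch08}.

\begin{lemma}\label{lem:max}
The following hold for $n\ge C$.

\smallskip\noindent (a) If $|\im z|\le R$, then
$\norm{A_n(z)}\le P_n\exp(Sn|\im z|/R)$.

\smallskip\noindent (b) Every ball of radius $n^{-\tau}$ in $\R^d$ contains a
point where $|g_n|\ge P_ne^{-CK_n}$.

\smallskip\noindent (c) If $x\in\R^d$, $0<r\le\frac12$, and $g_n$ has no zeros
in the complex ball $|z-x|<r$, then $\norm{A_n(x)}\ge P_nr^{CK_n}$.
\end{lemma}

\begin{proof}
(a) For a real unit vector $v$, apply the three lines theorem to
$\zeta\mapsto A_n(x+\zeta v)$ on $0\le\im\zeta\le R$. This gives
$\norm{A_n(z)}\le P_n^{1-|\im z|/R}$. Now use $P_n\ge e^{-Sn}$.

(b) Let $\chi$ be a bump function on $\T^d$ supported in the ball, with
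integral $1$ and $|\hat\chi(k)|\le C(1+n^{-\tau}|k|)^{-b-d-1}$. By
\eqref{eq:DC}, for all $x$ and $q$,
\[
 \Big|\sum_{j=0}^{q-1}\chi(x+j\omega)-q\Big|
 \le C\sum_{k\ne0}|\hat\chi(k)||k|^b\le Cn^{\tau(b+d)}=Cn^{1-\tau}.
\]
So every orbit enters the ball within $Cn^{1-\tau}$ steps. Start at a maximum
point of $\norm{A_n}$. By \eqref{eq:sub}, each step costs at most a factor
$\eps^2$.

(c) Take a point $x'$ as in (b) with $|x'-x|\le n^{-\tau}$. By (a),
Lemma~\ref{lem:Cartan} applies to $\varphi(t)=g_n(x+t(x'-x))$ with
$M=P_ne^{4K_n/R}$ and $K=CK_n$. This function has no zeros in $|t|<r$, and we
evaluate it at $t=0$.
\end{proof}

\section{Lower Bounds at Large Coupling}\label{sec:large}

\subsection{Transfer Matrices}
The next bound follows from the known large coupling asymptotics of the
Lyapunov exponent, see \cite{BouGol00,DuaKle19}. We give a direct proof by
running the scale comparison of \cite{GolSch01} with maxima in place of means.

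\begin{prop}\label{prop:growth}
We have $P_n\ge\eps^{n/400}$ for all $n\ge1$.
\end{prop}

\begin{proof}
Let $p_n=-\log P_n$ and $q_n=p_{2n}-2p_n$. The sequence $p_n$ is non-negative
and superadditive. So $q_n\ge0$, and it suffices to prove $p_n/n\le S/400$ for
infinitely many $n$.

There is a constant $C_1\ge1$ such that for each $n\ge C_1$ some $x\in\R^d$
satisfies
\begin{equation}\label{eq:three}
 \norm{A_{2n}(x+jn\omega)}\ge P_{2n}e^{-C_1K_n},\qquad j=0,1,2.
\end{equation}
Indeed, Lemma~\ref{lem:max}(b) gives points $|x_j|\le n^{-\tau}$ with
$|g_{2n}(x_j+jn\omega)|\ge P_{2n}e^{-CK_n}$. Let $\Gamma$ be the quadratic
polynomial with $\Gamma(j-1)=x_j$, so that $|\Gamma|\le Cn^{-\tau}$ on $\cD$.
By Lemma~\ref{lem:max}(a), Lemma~\ref{lem:Cartan} applies to the three
functions $g_{2n}(\Gamma(t)+jn\omega)$ with $M=P_{2n}e^{CK_n}$ and $K=CK_n$.
Adding the three integral estimates, we find $t\in[-1,1]$ such that
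$x=\Gamma(t)$ satisfies \eqref{eq:three}.

Apply Lemma~\ref{lem:AP} to $B_j=A_n(x+(j-1)n\omega)/P_n$, $1\le j\le4$, with
$\eta=\exp(-q_n-C_1K_n)$ and a unit vector $v_0$ such that
$|B_2B_1v_0|\ge\eta$. The hypothesis on the determinants reads
\begin{equation}\label{eq:det}
 2p_n+4q_n+4C_1K_n\le2Sn .
\end{equation}
When it holds, we obtain $P_{4n}\ge P_n^4\eta^3/4$, and hence
$q_{2n}\le q_n+4C_1K_n$.

Fix $n_0\ge C_1$ with $5C_1\sum_{i\ge0}(2^in_0)^{-\tau}\le1/800$. We claim that
for $n=2^jn_0$,
\begin{equation}\label{eq:pq}
 q_n\le10C_1K_n,\qquad
 \frac{p_n}n\le\frac S{800}+5C_1S\sum_{0\le i<j}(2^in_0)^{-\tau}\le\frac S{400}.
\end{equation}
As $\eps\to0$, the upper left entry of $A_{2n_0}(x)$ tends uniformly to
$\prod_{i=1}^{2n_0}(V(x+i\omega)-E)$. Since $V$ is analytic and non-constant,
the maximum over $x$ of the modulus of this product is a positive continuous
function of $(\omega,E)\in\T^d\times[-\frac14,\frac14]$. Thus
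$p_{n_0},q_{n_0}\le p_{2n_0}\le C$, which gives \eqref{eq:pq} for $j=0$. If
\eqref{eq:pq} holds for $n$, then so does \eqref{eq:det}. Therefore
$q_{2n}\le14C_1K_n\le10C_1K_{2n}$. Together with
$p_{2n}/(2n)=p_n/n+q_n/(2n)$, this gives \eqref{eq:pq} for $2n$.
\end{proof}

\subsection{Determinants at the Bottom of the Spectrum}
This subsection is used only for the edges. Let $f_I(z,E)=\det(H_I(z)-E)$,
where $H_I$ is the restriction of $H$ to the interval $I$ and
$f_\emptyset=1$. This is the upper left entry of $A_I$. Put
$f_n^\pm=f_{\pm[1,n]}$. Where $f_n^\pm\ne0$, write the first row of $A_n^\pm$
as $f_n^\pm\cdot(1,-m_n^\pm)$; in particular $m_0^\pm=0$. The second row is
$\eps$ times the first row of $A_{n-1}^\pm$. Taking determinants, we find
\begin{equation}\label{eq:theta}
 \eps m_k^\pm=\sum_{n=1}^k\theta_n^\pm,\qquad
 \theta_n^\pm:=\frac{\eps^{2n}}{f_n^\pm f_{n-1}^\pm},
\end{equation}
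as long as no denominator vanishes. By \eqref{eq:reflect} and \eqref{eq:join},
\begin{equation}\label{eq:Schur}
 f_{[-j,k]}=f_j^-f_k^+F_{j,k},\qquad F_{j,k}:=V-E-\eps(m_j^-+m_k^+).
\end{equation}
For a fixed $c_1\in(0,1)$ and large $\lambda$, at any point with
$|\im z|\le2R$,
\begin{equation}\label{eq:theta-bound}
 |f_n^\pm|,|f_{n-1}^\pm|\ge\tfrac12c_1^n\quad\text{implies}\quad
 |\partial_{z,E}^\alpha\theta_n^\pm|\le C\eps^{2n}c_1^{-8n}\le\eps^n
 \quad\text{for }|\alpha|\le3 .
\end{equation}

Now suppose that $V$ attains its minimum at a single, non-degenerate point
$\ux$, and let $E_0=\min\cS$. Then
\begin{equation}\label{eq:E0}
 V(\ux)-2\eps\le E_0\le V(\ux),\qquad V(x)-V(\ux)\ge c\norm{x-\ux}^2 .
\end{equation}
Since $H_I(x)\ge E_0$, we have $f_I(x,E_0)\ge0$ for all real $x$ and all $I$.
We improve this by convexity. For a dynamical study of the lowest energy with
one frequency, see \cite{Bje07}.

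\begin{prop}\label{prop:bottom}
There are constants $c_0,c_1\in(0,1)$ and a point $x_*$ with
$|x_*-\ux|\le C\sqrt\eps$ such that the following hold at $E=E_0$.

\smallskip\noindent (a) For all $n\ge0$, we have $f_n^\pm(x_*)\ge c_1^n$ and
$F_{n,n}(x_*)\le2\eps(\eps/c_1)^n$.

\smallskip\noindent (b) If $x\in\R^d$ and
$s:=\min_{n\in I}\norm{x+n\omega-x_*}\ge\eps^{|I|/4}$, then
$f_I(x)\ge c_0s^2c_1^{|I|}$.
\end{prop}

\begin{proof}
There are a phase $x_*$ and a solution of $H(x_*)\psi=E_0\psi$ with
$|\psi|\le\psi(0)=1$. We recall the standard argument. By Schnol's theorem
(see \cite{DamFil22}), the energies that admit a non-zero polynomially bounded
solution are dense in $\cS$. Given $\beta>0$, take such a solution at an energy
within $\beta$ of $E_0$, and move a maximum point of $|\psi(n)|e^{-\beta|n|}$
to the origin by shifting the phase. After normalization, $\psi(0)=1$ and
$|\psi(n)|\le e^{\beta|n|}$. Now let $\beta\to0$ along a subsequence.

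The equation at the origin is $V(x_*)-E_0=\eps(\psi(1)+\psi(-1))$. So
$|x_*-\ux|\le C\sqrt\eps$ by \eqref{eq:E0}. By \eqref{eq:solution} we also have
$\psi(\pm1)-m_n^\pm=\eps^n\psi(\pm(n+1))/f_n^\pm$ at $x_*$. Hence, for each
$n$, the first inequality in (a) implies the second.

Choose constants $s_0,c_0\in(0,1)$ such that $\nabla^2V(x)\ge9c_0$ for
$|x-x_*|\le s_0$, and $V(x)-E_0\ge2c_0\norm{x-x_*}^2$ for
$\norm{x-x_*}\ge s_0$. Among any $j+1$ integers in $[0,n]$, two differ by at
most $n/j$. So the $j$-th smallest of the numbers
$\norm\omega,\dots,\norm{n\omega}$ is at least $\frac a2(j/n)^b$. Since
$n!\ge(n/e)^n$, there is a constant $c_1\in(0,1)$ with
\[
 \prod_{i=1}^nc_0\big(\tfrac12\norm{i\omega}\big)^2\ge c_1^n,\qquad n\ge1 .
\]

We prove by induction on $|I|$ that, under the hypothesis of (b),
\begin{equation}\label{eq:product}
 f_I(x)\ge\prod_{n\in I}c_0\norm{x+n\omega-x_*}^2 .
\end{equation}
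Note that $\frac a2n^{-b}\ge\eps^{n/4}$ for all $n\ge1$. So, once
\eqref{eq:product} is known for length $n$, it applies to $\pm[1,n]$ at every
real point $y$ with
\begin{equation}\label{eq:far}
 \norm{y\pm i\omega-x_*}\ge\tfrac12\norm{i\omega},\qquad1\le i\le n,
\end{equation}
and it gives $f_n^\pm(y)\ge c_1^n$. With $y=x_*$ this will prove (a).

Assume \eqref{eq:product} for all lengths less than $|I|$. After a translation,
$I=[-j,k]$ with $j,k\ge0$, and $s=|x-x_*|$. For $i\in I$ we have
$\norm{i\omega}\le\norm{x+i\omega-x_*}+s\le2\norm{x+i\omega-x_*}$. So $y=x$
satisfies \eqref{eq:far} on both sides of the origin within $I$. Thus
\eqref{eq:product} holds for $[-j,-1]$ and $[1,k]$, and the terms
$\theta_n^\pm(x)$ occurring in $F_{j,k}(x)$ lie in $(0,\eps^n]$. By
\eqref{eq:Schur}, both \eqref{eq:product} and (b) will follow from
\begin{equation}\label{eq:goal}
 F_{j,k}(x)\ge c_0s^2 .
\end{equation}

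If $s\ge s_0$, then $F_{j,k}(x)\ge2c_0s^2-4\eps\ge c_0s^2$. If $s<s_0$, let
$\nu$ be the largest integer in $[0,|I|-1]$ with $2s\nu^b\le a$. Every real $y$
with $|y-x_*|\le s$ satisfies \eqref{eq:far} for $n\le\nu$. On this ball the
function $G=F_{\nu,\nu}$ is therefore non-negative, by \eqref{eq:Schur}, and
$\nabla^2G\ge8c_0$, by \eqref{eq:theta-bound}. Hence
\[
 G(x)\ge2G\big(\tfrac12(x+x_*)\big)-G(x_*)+2c_0s^2
 \ge2c_0s^2-2\eps(\eps/c_1)^\nu .
\]
All terms $\theta_n^\pm(x)$ occurring in $G$ or in $F_{j,k}$ are positive, so
\[
 F_{j,k}(x)\ge G(x)-2\sum_{n>\nu}\eps^n\ge2c_0s^2-(C\eps)^{\nu+1}.
\]
Finally, $s\ge\eps^{(\nu+1)/4}$. This is the hypothesis if $\nu=|I|-1$, and
otherwise it follows from $s>\frac a2(\nu+1)^{-b}$. Thus
$(C\eps)^{\nu+1}\le c_0s^2$, and \eqref{eq:goal} holds.
\end{proof}

\section{Inductive Scheme Along a Curve}\label{sec:induction}

To each integer scale $\ell\ge1$ we attach a tolerance and a next scale,
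\[
 \delta_\ell=\eps^{\ell/100}=e^{-S\ell/100},\qquad
 \ell^+=\ell\,\lceil S\ell\rceil^{\lceil2/\tau\rceil}.
\]
Since $\ell^+$ is only polynomial in $S\ell$, for any fixed $C,c>0$ and large
$\lambda$ we have
\begin{equation}\label{eq:poly}
 (\ell^+)^C\le\delta_\ell^{-c}\qquad\text{for all }\ell\ge1 .
\end{equation}
We say that a statement holds \emph{for $\ell$-most $t$} if it holds for all
complex $|t|\le2$ outside at most $\ell^+$ discs of radius $(\ell^+)^{-6}$. If
$\varphi$ is as in Lemma~\ref{lem:Cartan} with $K\le S\ell$, then
\begin{equation}\label{eq:most}
 |\varphi(t)|\ge M(\ell^+)^{-CK}\qquad\text{for $\ell$-most }t .
\end{equation}

By a \emph{curve} we mean a holomorphic map $\gamma:\cD\to\IC^d$ that is real
for real $t$ and satisfies $|\im\gamma|\le R$. Fix an energy $E$. The data at
scale $\ell$ are a curve $\gamma$, a radius $\rho$ with
$\delta_\ell\le\rho\le(\ell^+)^{-b-1}$, and two holomorphic functions $m_\pm$,
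real at real points, on the open $2\rho$-neighborhood $U\subset\IC^d$ of
$\gamma(\cD)$. We impose three conditions on them.

\medskip\noindent\textbf{(A)} On $U$ we have $|m_\pm|\le1-1/\ell$ and
$|A_\ell^\pm\,(m_\pm,1)^T|\le\eps^\ell/\ell$. The function
\[
 F:=V-E-\eps(m_++m_-)
\]
vanishes on $\gamma(\cD)$.

\medskip\noindent\textbf{(B)} If $h\in\R^d$ and $|h|\le\rho$, then
$|F(\gamma(t)+h)|\ge\delta_\ell|h|$ for $\ell$-most $t$.

\medskip\noindent\textbf{(C)} If $h\in\R^d$ and $\norm{h+j\omega}\ge\rho$ for
$1\le j\le2\ell$, then there is an entry of $A_{2\ell}(\gamma(t)+h)$ whose
modulus is at least $\delta_\ell$ for $\ell$-most $t$.

\medskip
The entry and the exceptional discs may depend on $h$. Condition (A) says that
along $\gamma$ a solution decaying to the right matches one decaying to the
left. By (B), small translations destroy the matching. By (C), the remaining
translations create no new resonance.

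\begin{mainthm}\label{thm:B}
Let $\lambda\ge\lambda_0(V,a,b,d)$. If conditions (A)--(C) can be satisfied for
$E$ at some scale $\ell\ge1$, then they can be satisfied at scale $\ell^+$.
Moreover, $E\in\cS$.
\end{mainthm}

The proof takes four steps. Fix data $\gamma,\rho,m_\pm$ at scale $\ell$, and
write $\delta=\delta_\ell$ and $N=\ell^+=k\ell$. Then $\eps^\ell=\delta^{100}$.
Since $N^\tau\ge(S\ell)^2$ and $N^+\le(S\ell)^C$,
\begin{equation}\label{eq:room}
 S\ell\log N^+=o(N^\tau)\qquad
 \text{as $\lambda\to\infty$, uniformly in $\ell$.}
\end{equation}
The upper bound on $\rho$ and \eqref{eq:DC} give
\begin{equation}\label{eq:return}
 \norm{j\omega}>2\rho,\qquad0<|j|\le2N .
\end{equation}
Since $|F|\le1$ on $U$, on the $\delta$-neighborhood of $\gamma(\cD)$ we have
\begin{equation}\label{eq:F-derivatives}
 |\nabla F|\le C\delta^{-1},\qquad\norm{\nabla^2F}\le C\delta^{-2}.
\end{equation}

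We first pass to a piece of the curve that is free of resonances up to
distance $N$.

\begin{lemma}\label{lem:piece}
There is $t_0\in[-1,1]$ such that $\gamma_0(t):=\gamma(t_0+N^{-3}t)$ has the
following properties.

\smallskip\noindent (a) For each interval $I=\pm[j\ell+1,(j+2)\ell]$ with
$0\le j\le k-2$, a fixed entry of $A_I(\gamma_0(t))$ has modulus at least
$\delta$ on all of $\cD$.

\smallskip\noindent (b) On $\cD$ we have $|\partial_1F(\gamma_0(t))|\ge\delta/2$
and $|\im\gamma_0(t)|\le CN^{-3}$.

\smallskip\noindent (c) Any $3N$ of the inequalities in (B) and (C) hold
simultaneously, with $\gamma_0$ in place of $\gamma$, at some $t\in[-1,1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:return}, each interval in (a) is covered by (C), with $h$ a
multiple of $\omega$. We also use (B) with $h=\delta^4e_1$, where $e_1$ is the
first coordinate vector. Altogether there are at most $2N^2$ exceptional discs.
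Each of them meets $t_0+N^{-3}\cD$ only for $t_0$ in an interval of length
$10N^{-3}$, so some $t_0\in[-1,1]$ avoids them all. This gives (a). It also
gives $|F(\gamma_0+\delta^4e_1)|\ge\delta^5$, and the first bound in (b)
follows from $F\circ\gamma_0=0$ and \eqref{eq:F-derivatives}. The second holds
because $\im\gamma$ is harmonic, bounded by $R$, and zero on the real axis. In
(c), the exceptional discs cover a length of at most $6N^{-4}$ in the interval
$t_0+N^{-3}[-1,1]$.
\end{proof}

Let $U_0\subset U$ be the open $\delta^2$-neighborhood of $\gamma_0(\cD)$. On
it we can continue the decaying solutions to scale $N$.

\begin{lemma}\label{lem:m}
There are holomorphic functions $m_\pm'$ on $U_0$, real at real points, with
\[
 |m_\pm'-m_\pm|\le\delta^{98},\qquad|m'_\pm|\le1-1/N,\qquad
 |A_N^\pm\,(m_\pm',1)^T|\le\eps^N/N .
\]
\end{lemma}

\begin{proof}
We treat the sign $+$; by \eqref{eq:reflect} the other is the same. For
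$z\in U_0$ let $B_j=A_\ell(z+(j-1)\ell\omega)$, $1\le j\le k$. Then
$\det B_j=\delta^{200}$, and by Lemma~\ref{lem:piece}(a) a fixed entry of each
$B_{j+1}B_j$ has modulus at least $\delta/2$ on $U_0$. In particular, one of
the rows $w_k=(1,0)$ and $w_k=(0,1)$ satisfies $|w_kB_k|\ge\delta/2$ throughout
$U_0$. Put $w_{j-1}=w_jB_j$. Lemma~\ref{lem:AP}, applied to the transposes,
gives $|w_{j-1}|\ge\frac\delta4|w_j|$ for all $j$.

The vector $w_0=(\alpha,\beta)$ is a row of $A_N(z)$. By (A),
\[
 |\alpha m_++\beta|=|w_1B_1(m_+,1)^T|\le\delta^{100}|w_1|\le4\delta^{99}|w_0| .
\]
Since $|m_+|\le1$, this forces $|\alpha|\ge|w_0|/3\ge(\delta/4)^k/3$. So
$m_+'=-\beta/\alpha$ is holomorphic and $|m_+'-m_+|\le12\delta^{99}$. The first
two estimates follow, in view of \eqref{eq:poly}. One component of
$A_N(m_+',1)^T$ is zero. The other has modulus
$|\det A_N|/|\alpha|\le\eps^{2N}\delta^{-2k}\le\eps^N/N$.
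\end{proof}

Set $F'=V-E-\eps(m_+'+m_-')$ and $\rho'=\delta^3$. By \eqref{eq:poly}, we have
$\delta_N\le\rho'\le(N^+)^{-b-1}$. Next we move the curve onto the zero set of
$F'$.

\begin{lemma}\label{lem:AB}
There is a curve $\gamma'$ with $|\gamma'-\gamma_0|\le\delta^{90}$ and
$|\im\gamma'|\le1/N$ such that $\gamma',\rho',m_\pm'$ satisfy (A) and (B) at
scale $N$.
\end{lemma}

\begin{proof}
For $t\in\cD$ and $|\xi|=\delta^{90}$, Lemma~\ref{lem:m} and
\eqref{eq:F-derivatives} give
\[
 |F'(\gamma_0(t)+\xi e_1)-\xi\,\partial_1F(\gamma_0(t))|
 \le\delta^{98}+C\delta^{178}<\delta^{91}/2 .
\]
By Lemma~\ref{lem:piece}(b) and Rouch\'e's theorem,
$\xi\mapsto F'(\gamma_0(t)+\xi e_1)$ has exactly one zero $\xi(t)$ in
$|\xi|<\delta^{90}$. Being simple and unique, it is holomorphic in $t$ and real
for real $t$. Let $\gamma'=\gamma_0+\xi e_1$. Then $|\im\gamma'|\le1/N$, the
$2\rho'$-neighborhood of $\gamma'(\cD)$ lies in $U_0$, and (A) holds.

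Let $h\in\R^d$ with $0<|h|\le\rho'$. Within distance $\delta^2/2$ of
$\gamma_0(\cD)$, Cauchy's estimate gives $|\nabla F'-\nabla F|\le C\delta^{96}$.
With \eqref{eq:F-derivatives} we get
$|\nabla F'(\gamma'+sh)-\nabla F(\gamma_0+sh)|\le C\delta^{88}$ for
$0\le s\le1$. Since $F'\circ\gamma'=F\circ\gamma_0=0$, integration in $s$
yields
\[
 |F'(\gamma'(t)+h)-F(\gamma_0(t)+h)|\le C\delta^{88}|h|,\qquad t\in\cD .
\]
Thus $|F'(\gamma'(t)+h)|$ is at most $\delta^{-2}|h|$ on $\cD$. By (B) and
Lemma~\ref{lem:piece}(c), it is at least $\delta^2|h|$ at some $t\in[-1,1]$.
Now \eqref{eq:most} at scale $N$, with $K=S\ell$, and \eqref{eq:room} show that
\[
 |F'(\gamma'(t)+h)|\ge(N^+)^{-CS\ell}|h|\ge\delta_N|h|
 \qquad\text{for $N$-most }t.\qedhere
\]
\end{proof}

It remains to check (C). Lemma~\ref{lem:AP} alone gives a lower bound at one
point that is too weak to survive Cartan's estimate. We therefore use it only
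to exclude zeros, and take the lower bound from Lemma~\ref{lem:max}(c).

\begin{prop}\label{prop:C}
The curve $\gamma'$ and the radius $\rho'$ satisfy (C) at scale $N$.
\end{prop}

\begin{proof}
Suppose that $\norm{h+j\omega}\ge\rho'$ for $1\le j\le2N$. By
\eqref{eq:return}, at most one site $j_0\in[1,2N]$ has
$\norm{h+j_0\omega}<\rho$. If it exists, write $h+j_0\omega\equiv h_0$ modulo
$\Z^d$, with $\delta^3\le|h_0|<\rho$.

By deleting at most $3\ell$ sites at the ends of $[1,2N]$ we obtain an interval
$J$ of one of two kinds. Either $J$ does not contain $j_0$ and is a union of
consecutive blocks of length $\ell$, or $J$ consists of $j_0$ and at least two
such blocks on each side of it. Condition (C) at scale $\ell$ applies to the
union $I$ of any two adjacent blocks not separated by $j_0$. By
Lemma~\ref{lem:piece}(c), there is $t_1\in[-1,1]$ such that
\[
 \norm{A_I(x_0)}\ge\delta\quad\text{for all these }I,\qquad
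 x_0:=\gamma_0(t_1)+h,
\]
and such that, if $j_0\in J$, the point $y=\gamma_0(t_1)+h_0$ satisfies
$|F(y)|\ge\delta^4$.

Suppose that $j_0\in J$, and note that $y\equiv x_0+j_0\omega$. Let $v_\pm$ be
the first column of $A_{2\ell}^\pm(y)$. By (A) we have
$|A_{2\ell}^\pm(y)(m_\pm(y),1)^T|\le\delta^{100}$, that is,
\[
 A_{2\ell}^\pm(y)=v_\pm\,(1,-m_\pm(y))+O(\delta^{100}).
\]
These two matrices have norm at least $\delta$, so $|v_\pm|\ge\delta/2$. By
\eqref{eq:reflect} and \eqref{eq:join},
\[
 A_{[j_0-2\ell,j_0+2\ell]}(x_0)=F(y)\,v_+v_-^T\sigma+O(\delta^{100}).
\]
This matrix has norm at least $\delta^7$. By \eqref{eq:sub}, so does the
transfer matrix of every subinterval. We now attach $j_0$ to the block on its
left.

In both cases we have written $A_J=B_\nu\cdots B_1$, where
$|\det B_i|\le\delta^{200}$, and $\norm{B_{i+1}B_i}\ge\delta^7$ at $x_0$. At
this point the matrices are real, so $|B_1u|$ and $|u^*B_\nu|$ are at least
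$\delta^7/\sqrt2$. Let $x=\gamma'(t_1)+h$, a real point within $\delta^{90}$ of
$x_0$. On the complex ball $|z-x|<\delta^8$ all these norms remain at least
$\eta=\delta^7/2$. Lemma~\ref{lem:AP}, with $v_0=u$ and the extra factor
$B_{\nu+1}=uu^*$, shows that $u^*A_J(z)u$ has no zeros in this ball. By
Lemma~\ref{lem:max}(c) and \eqref{eq:sub},
\[
 \norm{A_{2N}(x)}\ge\eps^{6\ell}P_{|J|}\,\delta^{CK_N}
 \ge P_{2N}\exp(-CS^2\ell N^{1-\tau}).
\]
On the other hand, $\norm{A_{2N}(\gamma'(t)+h)}\le P_{2N}e^{2S/R}$ on $\cD$, by
Lemma~\ref{lem:max}(a). Take the entry that is largest at $t_1$, and apply
\eqref{eq:most} at scale $N$ with $K=CS^2\ell N^{1-\tau}$. By \eqref{eq:room},
$K\log N^+=o(SN)$. So for $N$-most $t$ this entry has modulus at least
$P_{2N}\eps^{N/200}$, which is at least $\delta_N$ by
Proposition~\ref{prop:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:AB} and Proposition~\ref{prop:C} give (A)--(C) at scale
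$\ell^+$. The requirements on $\lambda$ were independent of $\ell$, so (A)
holds at arbitrarily large scales $\ell$. At such a scale let $x=\gamma(0)$.
Since $F(x)=0$, there is a solution of $H(x)\psi=E\psi$ with $\psi(0)=1$ and
$\psi(\pm1)=m_\pm(x)$. By \eqref{eq:solution} and (A), its values at $\pm\ell$
and $\pm(\ell+1)$ are at most $1/\ell$ in modulus. Truncating $\psi$ to
$[-\ell,\ell]$ shows that $\dist(E,\cS)\le2\eps/\ell$. Hence $E\in\cS$.
\end{proof}

\section{From Level Sets to the Inductive Conditions}\label{sec:start}

At scale $\ell=1$ the conditions concern only the potential. In the next lemma
$r$ should be thought of as the size of the level set.

\begin{lemma}\label{lem:first}
Let $C_2\ge2$, and let $\lambda$ be large depending also on $C_2$. Let $\gamma$
be a curve on which $F=V-E$ vanishes. Suppose that for some
$r\ge\eps^{1/1000}$ and all $h\in\R^d$,
\begin{equation}\label{eq:transversal}
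 \begin{aligned}
 \max_{t\in[-1,1]}|F(\gamma(t)+h)|&\ge C_2^{-1}\norm h(r+\norm h),\\
 \sup_{t\in\cD}|F(\gamma(t)+h)|&\le C_2\norm h(r+\norm h).
 \end{aligned}
\end{equation}
Then $E\in\cS$.
\end{lemma}

\begin{proof}
Take $\ell=1$, $N=\ell^+$, $\rho=N^{-b-1}$, and $m_\pm=0$. Then (A) holds. By
Lemma~\ref{lem:Cartan} and \eqref{eq:poly}, for each $h$ we have
\[
 |F(\gamma(t)+h)|\ge N^{-C}r\norm h\ge\delta_1^{1/3}\norm h
\]
for $|t|\le2$ outside $C$ discs of radius $N^{-6}$, where $C$ depends on $C_2$.
This gives (B). The upper left entry of $A_2(z)$ is
$F(z+\omega)F(z+2\omega)-\eps^2$. For $h$ as in (C), its modulus at
$\gamma(t)+h$ is at least $\delta_1^{2/3}\rho^2-\eps^2\ge\delta_1$ outside $2C$
discs. So (C) holds, and Theorem~\ref{thm:B} applies.
\end{proof}

\subsection{The Bulk of the Spectrum}

\begin{prop}\label{prop:bulk}
Every rigid value $E_1$ of $V$ has a neighborhood that is contained in $\cS$
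for all $\lambda\ge\lambda_0(V,a,b,d,E_1)$.
\end{prop}

\begin{proof}
In this proof constants may depend on $E_1$. Let $\Sigma$ be as in
Definition~\ref{defi:rigid}. Near a point of $\Sigma$, the implicit function
theorem gives an analytic parametrization $\Psi(s,E)$ of $\{V=E\}$ for $E$ near
$E_1$. After rescaling, $s$ ranges over a neighborhood of $[-1,1]^{d-1}$. Put
\[
 \gamma_E(t)=\Psi\big((\sin\alpha_1t,\dots,\sin\alpha_{d-1}t),E\big),
\]
where the $\alpha_i$ are rationally independent and so small that $\gamma_E$
defines a curve on $\cD$.

If a real analytic function on $\T^d$ vanishes on $\gamma_{E_1}([-1,1])$, then
it vanishes on $\gamma_{E_1}(\R)$. This set is dense in an open part of
$\Sigma$, so the function vanishes on $\Sigma$. By rigidity, this cannot happen
for $V(\cdot+h)-E_1$ with $\norm h\ne0$. Nor can it happen for $v\cdot\nabla V$
with a unit vector $v$. Indeed, $v$ would then be tangent to $\Sigma$
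everywhere, so for $x\in\Sigma$ we would have $V(x+sv)=E_1$ for small real $s$,
and hence for all $s$. This again contradicts rigidity.

Using Taylor's formula for small $h$ and compactness for the others, we
conclude that for $E=E_1$,
\[
 \max_{t\in[-1,1]}|V(\gamma_E(t)+h)-V(\gamma_E(t))|\ge c\norm h,\qquad
 h\in\R^d .
\]
The function $V(\cdot+h)-V$ has Lipschitz constant at most $C\norm h$. So the
inequality persists, with $c/2$, for all $E$ near $E_1$. The upper bound
$C\norm h$ on $\cD$ is clear. Now apply Lemma~\ref{lem:first} with $r=1$.
\end{proof}

\subsection{The Edges of the Spectrum}
At the energy $E_0+r^2$ the relevant level set is close to an ellipsoid of size
$r$. We start the induction at the first scale that resolves it.

\begin{prop}\label{prop:edge}
Suppose that $V$ attains its minimum at a single, non-degenerate point $\ux$,
and let $E_0=\min\cS$. There is $r_0>0$, independent of $\lambda$, such that
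$[E_0,E_0+r_0^2]\subset\cS$.
\end{prop}

\begin{proof}
Let $E=E_0+r^2$ with $0<r\le r_0$. Let $\ell\ge1$ be the least integer with
$r\ge\eps^{\ell/1000}$. With $x_*$ from Proposition~\ref{prop:bottom}, set
\[
 m_\pm=m_{\ell-1}^\pm,\qquad F=F_{\ell-1,\ell-1},\qquad\rho=r^{1/3},\qquad
 W=\{z\in\IC^d:|z-x_*|\le3\rho\}.
\]
We first regard $F$ as a function of $(z,E')\in W\times[E_0,E]$. If $\ell=1$,
then $F=V-E'$. If $\ell\ge2$, then $r<\eps^{(\ell-1)/1000}$, so
\begin{equation}\label{eq:rho-small}
 \rho\le\eps^{\ell/6000}.
\end{equation}
By Proposition~\ref{prop:bottom}(a), it follows that
$\operatorname{Re}f_n^\pm\ge c_1^n-C\rho\ge c_1^n/2$ on $W\times[E_0,E]$ for
$n<\ell$. In both cases \eqref{eq:theta-bound} shows that $F-(V-E')$ and its
derivatives up to order three are $O(\eps)$ there.

By \eqref{eq:Schur}, $F(\cdot,E_0)\ge0$ at the real points of $W$. By
Proposition~\ref{prop:bottom}(a), $F(x_*,E_0)\le\eps^{\ell/2}\le r^4$. Taylor's
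formula at the points $x_*\pm r^2e_i$ then gives
$|\nabla F(x_*,E_0)|\le Cr^2$. Consequently, for $y$ in any fixed bounded
subset of $\IC^d$,
\begin{equation}\label{eq:ellipsoid}
 r^{-2}F(x_*+ry,E)=Q(y)-1+o(1),\qquad Q(y):=\tfrac12y^T\nabla^2V(\ux)y .
\end{equation}
Here $o(1)$ tends to zero as $r_0\to0$ and $\lambda\to\infty$, uniformly in
$r$. From now on the energy is $E$.

Fix an entire map $y:\IC\to\IC^d$, real on $\R$, such that $Q(y(t))=1$ and
$y([-1,1])$ contains a basis of $\R^d$ together with its negatives. To
construct it, write $Q$ as a sum of squares and use spherical coordinates whose
angles are interpolating polynomials in $t$; here we need $d\ge2$. Then
$\max_{[-1,1]}\nabla Q(y(t))\cdot h\ge c|h|$ for all $h\in\R^d$.

By \eqref{eq:ellipsoid} and Rouch\'e's theorem, for each $t\in\cD$ the function
$\xi\mapsto F(x_*+r\xi y(t))$ has exactly one zero $\xi(t)$ in
$|\xi-1|<\frac12$, and $\xi(t)=1+o(1)$. So $\gamma(t)=x_*+r\xi(t)y(t)$ is a
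curve, and
\[
 F\circ\gamma=0,\qquad|\gamma-x_*|\le Cr,\qquad
 \nabla F(\gamma(t))=r\big(\nabla Q(y(t))+o(1)\big).
\]
The Hessian of $F$ is bounded on $W$, and it is at least $c$ at real points.
Hence Taylor's formula gives \eqref{eq:transversal} for $|h|\le\rho$, with a
constant $C_2$ that depends only on $V$.

Suppose that $\ell=1$. Then \eqref{eq:transversal} also holds for
$\norm h>\rho$. The upper bound is again Taylor's formula. For the lower bound,
$|\gamma(0)-\ux|\le Cr$ and \eqref{eq:E0} give
\[
 V(\gamma(0)+h)-E\ge c(\norm h-Cr)^2-r^2\ge\tfrac c2\norm h^2 .
\]
Thus $E\in\cS$ by Lemma~\ref{lem:first}.

Suppose that $\ell\ge2$. We check (A)--(C) at scale $\ell$. By \eqref{eq:poly}
and \eqref{eq:rho-small} we have $\delta_\ell\le\rho\le(\ell^+)^{-b-1}$, and
the $2\rho$-neighborhood of $\gamma(\cD)$ lies in $W$. There
$|m_\pm|\le C\eps$, by \eqref{eq:theta}. The second component of
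$A_\ell^\pm(m_\pm,1)^T$ is zero, and the first has modulus
$\eps^{2\ell-1}/|f_{\ell-1}^\pm|\le\eps^\ell/\ell$. This is (A). For
$|h|\le\rho$, \eqref{eq:transversal} and \eqref{eq:most} with $K=C$ give
\[
 |F(\gamma(t)+h)|\ge(\ell^+)^{-C}r|h|\ge\delta_\ell|h|
 \qquad\text{for $\ell$-most }t,
\]
which is (B). Finally, let $h$ be as in (C). Since $\rho\ge\eps^{\ell/2}$,
Proposition~\ref{prop:bottom}(b) applies to $x=x_*+h$ and $I=[1,2\ell]$. With
\eqref{eq:rho-small} we get, for all $t\in\cD$,
\[
 |f_I(\gamma(t)+h,E)|\ge f_I(x_*+h,E_0)-Cr
 \ge c_0c_1^{2\ell}\rho^2-C\rho^3\ge\rho^3\ge\delta_\ell .
\]
This is (C), and $E\in\cS$ by Theorem~\ref{thm:B}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Since $\uE=\lambda E_0$, the statement on the minimum is \eqref{eq:E0}
together with Proposition~\ref{prop:edge}. Conjugation by $(-1)^n$ shows that
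replacing $V$ by $-V$ replaces $\cS$ by $-\cS$. This gives the statement on the
maximum.

\smallskip\noindent (b) By (a), there is $c>0$ such that, for large $\lambda$,
the set $\cS$ contains
\[
 [\min\cS,\min V+c]\qquad\text{and}\qquad[\max V-c,\max\cS].
\]
The compact interval $[\min V+c,\max V-c]$ does not depend on $\lambda$, and it
is covered by finitely many of the neighborhoods from
Proposition~\ref{prop:bulk}. So for large $\lambda$ it also lies in $\cS$, and
$\cS_\lambda=[\uE,\oE]$.

It remains to show that if $V\in\fG$ and $\min V<E<\max V$, then $E$ is rigid.
By (i), $V$ has finitely many critical points. Their complement is dense, and
it is connected because $d\ge2$. So $V$ takes the value $E$ at a point where
some $\partial_iV\ne0$. Near this point the level set is a connected graph
$\Sigma$ over an open set of the variables $x_{\hat\imath}$.

Suppose that $V(\cdot+h)=E$ on $\Sigma$ for some $h\ne0$. Then for $x\in\Sigma$
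we have $V(x+h)=V(x)$, and both $\nabla V(x)$ and $\nabla V(x+h)$ are normal to
$\Sigma$ at $x$. So the expression in (iii) vanishes on $\Sigma$, for any
$j\ne i$. The set in (iii) therefore contains a fixed non-empty open set for
every $K$. Letting $K\to\infty$ contradicts (iii).
\end{proof}

\end{document}
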